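\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\vspace{2ex}}
\newcommand{\hgt}{\mathop{\rm ht}}
\newcommand{\E}{\mathbf E}
\newcommand{\car}{\wedge}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}

\title{On the spectral radius of R.\,Thompson's group $F$ and the Ore condition in small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

Let $c_n$ be the number of words of length $2n$ in $x_0^{\pm1}$, $x_1^{\pm1}$ that
represent the identity of R.\,Thompson's group $F$. The growth rate $\mu$ of this
sequence is the square of the norm of $x_0+x_0^{-1}+x_1+x_1^{-1}$ in the regular
representation. Since $F$ is now known to be non-amenable, $\mu<16$.

The best lower bound so far was $\mu\ge13.269$. On the basis of extensive computations,
Haagerup, Haagerup and Ramirez-Solano predicted that the above norm is about $3.87$ and
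that $\|1+x_0+x_1\|$ is about $2.95$. Elvey Price and Guttmann predicted $\mu\approx15.0$.

We show that all three predictions are false: the two norms exceed $3.914$ and $2.961$,
and $\mu>15.319$. The proof uses no computer calculations. It is a weighted form of
Guba's method of removing badly connected vertices from the sets of Belk and Brown.

The same method solves Guba's Problems ${\cal P}_{2,2}$ and ${\cal P}_{3,1}$, the first two
open cases of the equation $au=bv$ in the group ring of $F$. In both cases a nonzero
solution always exists.

\end{abstract}

\section*{Introduction}

Thompson's group $F$ has the presentation
\begin{equation}\label{pres}
\langle\,x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\,\rangle .
\end{equation}
Its standard generators are $x_0$ and $x_1$. The monoid $M$ with the same presentation
embeds into $F$, and every proper quotient of $F$ is abelian. These facts can be found
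in \cite{CFP}.

The amenability problem for $F$ was settled in 2026, when OpenAI \cite{OAI} proved that
$F$ is not amenable; see \cite{KL} for an exposition. Our proofs do not use this theorem.
It does, however, give a new meaning to two older lines of research. The first one tried
to find the spectral radius of the simple random walk on $F$ numerically
\cite{BCW,ERW,HHR,EG}. This number is now known to be less than $1$, and one can ask
whether the computations found its correct value. The second one studied the equation
$au=bv$ in the group ring, degree by degree \cite{Gu21}. Some of these equations are now
known to have only the zero solution, and one can ask where this first happens. We
describe both questions in Section~\ref{nd}.

Our approach comes from the study of the density of the Cayley graph, that is, the
supremum of the average degrees of its finite subgraphs. Belk and Brown \cite{BB} showed
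that marked forests whose trees have bounded height give density approaching $3.5$.
Guba \cite{Gu19} treated the trees near the marker as random and noticed that some bad
local configurations, such as a trivial tree between two trees of maximal height, occur
with probability bounded away from zero. Removing these vertices gives a strict
improvement. He applied this to the symmetric generators in \cite{Gu19} and to the standard
ones in \cite{Gu22}. Prellberg \cite{Pr} refined the deletions and obtained density
greater than $3.50074$ in the standard generators.

We keep this scheme and replace sets by weights. The new ingredient is a probability
distribution on trees in which the law of the height is prescribed in advance, and the
rest of the tree is built so that adding a caret changes the probability by a factor
depending on the height only. All estimates then reduce to elementary integrals. This is
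done in Section~\ref{wf}. In Section~\ref{mr} we lower the weights of the bad
configurations and obtain the two theorems.

\section{Norms and Doubling}
\label{nd}

The group $F$ acts on $\ell^2(F)$ by $(g\phi)(z)=\phi(g^{-1}z)$. The norm of an element
of $\mathbb C[F]$ is its operator norm for this action. Put
$$
\Delta=x_0+x_0^{-1}+x_1+x_1^{-1}.
$$
The spectral radius of the simple random walk on $F$ is $\|\Delta\|/4$. If $c_n$ is the
number of closed paths of length $2n$ at a vertex of the Cayley graph, then the
{\em cogrowth constant\/} $\mu=\lim c_n^{1/n}$ equals $\|\Delta\|^2$. By Kesten's
criterion \cite{Kes}, non-amenability of $F$ is equivalent to $\|\Delta\|<4$, and also to
$\|1+x_0+x_1\|<3$; see \cite{HHR}.

Testing $\Delta$ on the characteristic function of a finite set shows that $\|\Delta\|$ is
at least the density of the Cayley graph. Better bounds were obtained by computer.
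S.\,Haagerup, U.\,Haagerup and Ramirez-Solano \cite{HHR} proved that
$\|\Delta\|\ge3.60613$ and $\|1+x_0+x_1\|\ge2.86759$. Extrapolating their data, they
suggested that
\begin{equation}\label{pred1}
\|\Delta\|\approx3.87,\qquad\|1+x_0+x_1\|\approx2.95 .
\end{equation}
Elvey Price and Guttmann \cite{EG} computed $32$ terms of the sequence $c_n$ and proved
that $\mu\ge13.269$, so $\|\Delta\|\ge3.642$. Their analysis of the series gave
\begin{equation}\label{pred2}
\mu\approx15.0,
\end{equation}
and they mentioned $\mu=15$ as a possibility. Since $\sqrt{15}=3.872\ldots$, this agrees
with (\ref{pred1}).
\vspace{1ex}

Now we turn to the group ring. Let $K$ be a field. For $S\subset F$, let $K[S]$ be the
linear span of $S$ in $K[F]$. The {\em Ore condition\/} asks that for all $a,b\in K[F]$
the equation $au=bv$ have a solution $(u,v)\ne(0,0)$. By a theorem of Kielak (see the
appendix to \cite{Ba}), this condition is equivalent to amenability of $F$.
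Guba \cite{Gu21} reduced it to the following family of problems. Let
${\cal S}_{m+1,m+d+1}$ be the set of monomials $x_{i_1}\cdots x_{i_d}$ with
$i_1\le\cdots\le i_d$ and $i_j\le m+j-1$ for all $j$.
\vspace{1ex}

{\bf Problem ${\cal P}_{d,m}$.} {\sl Does $au=bv$ have a nonzero solution in $K[M]$ for all
$a,b\in K[{\cal S}_{m+1,m+d+1}]$?}
\vspace{1ex}

Since $F$ is not amenable, the answer is negative for some $d$, $m$. In \cite{Gu21} it is
shown to be positive for $d=1$ and, by a counting argument due to Donnelly, for
$(d,m)=(2,1)$. The next two cases are left open there. They are ${\cal P}_{2,2}$, which is
proposed as a candidate for a negative answer, and ${\cal P}_{3,1}$. They concern the nine
monomials
$$
{\cal S}_{3,5}=\{\,x_ix_j: i\le j,\ i\le2,\ j\le3\,\}
$$
and the fourteen monomials
$$
{\cal S}_{2,5}=\{\,x_ix_jx_l: i\le j\le l,\ i\le1,\ j\le2,\ l\le3\,\}.
$$

A finite set $S\subset F$ is called {\em doubling\/} if $|SY|\ge2|Y|$ for all finite
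$Y\subset F$. The following lemma allows us to disprove this property using weights. Its
proof combines two standard arguments, the level set trick of Namioka \cite{Na} and the
dimension count of Tamari (see \cite{Gu21}).

\begin{lm}
\label{level}
Let $S\subset F$ be finite and nonempty, and let $\phi\colon F\to[0,\infty)$ have finite
support contained in $M$. Put $\phi^*(z)=\max_{g\in S}\phi(g^{-1}z)$. If
$\sum_z\phi^*(z)<2\sum_z\phi(z)$, then $|SY|<2|Y|$ for some finite $Y\subset M$. Moreover,
for all $a,b\in K[S]$ the equation $au=bv$ has a nonzero solution with $u,v\in K[Y]$.
\end{lm}

\prf For $t>0$ let $Y_t=\{z:\phi(z)>t\}$. Then $SY_t=\{z:\phi^*(z)>t\}$. Hence
$$
\int_0^\infty|SY_t|\,dt=\sum_z\phi^*(z)<2\sum_z\phi(z)=2\int_0^\infty|Y_t|\,dt,
$$
and some $Y=Y_t$ satisfies $|SY|<2|Y|$. The linear map $(u,v)\mapsto au-bv$ from
$K[Y]\oplus K[Y]$ to $K[SY]$ has nonzero kernel by comparison of dimensions.
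\eop

\section{Weighted Forests}
\label{wf}

All trees are finite rooted binary trees. The trivial tree is denoted by $\bullet$ and has
height $0$. The tree $T\car T'$ is obtained by joining $T$ and $T'$ with a caret, and
$\hgt(T\car T')=1+\max(\hgt T,\hgt T')$.

We use the standard forest description of the positive monoid \cite{Be}. The elements of
$M$ correspond bijectively to sequences $(U_0,U_1,U_2,\ldots)$ of trees, almost all of
them trivial. Left multiplication by $x_i$ replaces the two terms $U_i$, $U_{i+1}$ by the
single term $U_i\car U_{i+1}$.

Given $p,e,q\ge0$ and trees $A_i$, $T_i$, $B_i$, we write
\begin{equation}\label{window}
[\,A_1,\ldots,A_p\mid T_1,\ldots,T_e\mid B_1,\ldots,B_q\,]
\end{equation}
for the element $(L,T_1,\ldots,T_e,R,\bullet,\bullet,\ldots)$ of $M$, where
$$
L=(\cdots((\bullet\car A_1)\car A_2)\cdots)\car A_p,\qquad
R=B_1\car(B_2\car(\cdots(B_q\car\bullet)\cdots)).
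$$
We call (\ref{window}) a {\em forest with a window of width $e$}. Its {\em trees\/} are the
$A_i$, $T_i$ and $B_i$, taken in the order written. The tree $L$ determines
$A_1,\ldots,A_p$, and $R$ determines $B_1,\ldots,B_q$. So for fixed $e$, different
expressions (\ref{window}) give different elements of $F$.

Let $e\ge1$. Left multiplication by one of $x_0,\ldots,x_e$ decreases the width by one,
according to these rules:
\begin{itemize}
\item $x_0$ moves $T_1$ out of the window to the left;
\item $x_e$ moves $T_e$ out of the window to the right;
\item $x_i$, where $0<i<e$, replaces $T_i$, $T_{i+1}$ by $T_i\car T_{i+1}$.
\end{itemize}

A forest with a window of width $1$ is a {\em marked forest}. We number its trees
$T_{-p},\ldots,T_0,\ldots,T_q$, where $T_0$ is the marked tree, that is, the one in the
window. Put
$$
y_0=x_0x_2^{-1},\qquad y_1=x_1x_2^{-1}.
$$
If $q\ge1$, then $x_2^{-1}$ brings $T_1$ into the window. Therefore $y_0$ moves the marker
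to $T_1$, and $y_1$ replaces $T_0$, $T_1$ by the marked tree $T_0\car T_1$. Up to inversion
of the generators, this is the action used in \cite{BB,Gu19}. We check that it is an action
of a copy of $F$.

\begin{lm}
\label{copy}
There is an injective endomorphism of $F$ with $x_0\mapsto y_0$, $x_1\mapsto y_1$.
Consequently, $\|\Delta\|=\|y_0+y_0^{-1}+y_1+y_1^{-1}\|$ and
$\|1+x_0+x_1\|=\|1+y_0^{-1}+y_1^{-1}\|$.
\end{lm}

\prf For $j\ge1$ put $y_j=y_0^{1-j}y_1y_0^{j-1}$. On a marked forest with $q\ge j$, this
element joins $T_{j-1}$ and $T_j$ and leaves the marker in position $0$. So for $i<j$ the
elements $y_jy_i$ and $y_iy_{j+1}$ have the same effect on any marked forest with $q$
large. They act by left multiplication in a group, and hence they are equal. By
(\ref{pres}), the map $x_j\mapsto y_j$ defines an endomorphism. Applying $y_0y_1$ and
$y_1y_0$ to a marked forest of three trivial trees with $p=0$ gives different results.
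Thus the image is not abelian, and the endomorphism is injective.

The regular representation of a group, restricted to a subgroup, is a multiple of the
regular representation of the subgroup. So the endomorphism preserves norms. For the
last equality we also pass to the adjoint operator.
\eop

Now we define the weights. Fix an integer $k\ge1$ and real numbers $r,s>0$. For
$0\le h<k$ put
$$
\alpha_h=\frac{(h+1)^r-h^r}{k^r},\qquad
\beta_h=\frac{(h+1)^s-h^s}{k^s},\qquad
\gamma_h=\frac{(h+1)^{r+s}-h^{r+s}}{k^{r+s}}.
$$
Let $\xi$, $\eta$, $\zeta$ be independent random variables in $(0,1)$ with distribution
functions $t^r$, $t^s$, $t^s$, respectively. Then
$$
\theta=\max(\xi,\eta)
$$
has distribution function $t^{r+s}$. The integers $\lfloor k\xi\rfloor$,
$\lfloor k\eta\rfloor$, $\lfloor k\theta\rfloor$ have laws $\alpha$, $\beta$, $\gamma$.
In particular,
\begin{equation}\label{max}
\sum_{\max(i,j)=h}\alpha_i\beta_j=\gamma_h .
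\end{equation}

\begin{lm}
\label{trees}
There are positive probability distributions $P$, $Q$ on the finite set of trees of height
less than $k$ with the following properties.

{\rm a)} The height of a tree has law $\alpha$ under $P$ and law $\beta$ under $Q$.

{\rm b)} If $\hgt T=h$, then $P(T)=\dfrac{\alpha_h}{\beta_h}\,Q(T)$.

{\rm c)} If $h=\max(\hgt T,\hgt T')\le k-2$, then
$P(T\car T')=\dfrac{\alpha_{h+1}}{\gamma_h}\,P(T)\,Q(T')$.
\end{lm}

\prf Define $\nu$ recursively by $\nu(\bullet)=1$ and
$$
\nu(T\car T')=\frac{\alpha_i\beta_j}{\gamma_{\max(i,j)}}\,\nu(T)\,\nu(T'),
\qquad i=\hgt T,\quad j=\hgt T'.
$$
By (\ref{max}) and induction on $h$, the sum of $\nu$ over all trees of height $h$ is $1$
for each $h<k$. Put $P(T)=\alpha_{\hgt T}\,\nu(T)$ and $Q(T)=\beta_{\hgt T}\,\nu(T)$. All
three properties follow at once.
\eop

As usual, the square root of a probability distribution can serve as a test vector in
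$\ell^2$. We multiply it by a correcting factor $f$ that depends on the heights of the
marked tree and its right neighbour.

\begin{lm}
\label{test}
Let $f\colon(0,1]^2\to(0,\infty)$ be continuous with $\E f(\xi,\eta)^2<\infty$. Put
$$
f_0=f(\xi,\eta),\quad
f_1=\sqrt{\frac rs}\;\eta^{(r-s)/2}f(\eta,\zeta),\quad
f_2=\sqrt{\frac r{r+s}}\;\theta^{-s/2}f(\theta,\zeta).
$$
Then
\begin{equation}\label{ray}
\|\Delta\|\ge\frac{2\,\E\,f_0(f_1+f_2)}{\E f_0^2},\qquad
\|1+x_0+x_1\|^2\ge\frac{\E(f_0+f_1+f_2)^2}{\E f_0^2}.
\end{equation}
\end{lm}

\prf We may assume that $f$ is bounded. The general case follows by applying
(\ref{ray}) to $\min(f,C)$ and using monotone convergence as $C\to\infty$.

Fix $k$ and $N\ge2$. Let $\Omega\subset F$ be the finite set of marked forests
$T_{-p},\ldots,T_q$ with $1\le p,q\le N$ in which all trees have height less than $k$.
For $\omega\in\Omega$ write $h_i=\hgt T_i$ and
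$$
w(\omega)=\prod_{i\le0}P(T_i)\prod_{i>0}Q(T_i).
$$
For each pair $(p,q)$, this is a probability distribution under which the trees are
independent. By Lemma~\ref{trees}a), when computing expectations we may take
\begin{equation}\label{couple}
h_0=\lfloor k\xi\rfloor,\qquad h_1=\lfloor k\eta\rfloor,\qquad h_2=\lfloor k\zeta\rfloor,
\end{equation}
where the last equality is needed only if $q\ge2$. Let
$\bar f(i,j)=f(\frac{i+1}k,\frac{j+1}k)$. Define $\phi\in\ell^2(F)$ by
$$
\phi(\omega)=\bar f(h_0,h_1)\sqrt{w(\omega)}\quad(\omega\in\Omega),
$$
and $\phi=0$ outside $\Omega$. Then $\|\phi\|^2=N^2\,\E\bar f(h_0,h_1)^2$.

Suppose that $\omega\in\Omega$ has $p\le N-1$ and $q\ge2$. There are $(N-1)^2$ such pairs
$(p,q)$. Let $h=\max(h_0,h_1)$. Then $y_0\omega\in\Omega$, and $y_1\omega\in\Omega$ if and
only if $h\le k-2$. By parts b) and c) of Lemma~\ref{trees}, the numbers $\phi(\omega)$,
$\phi(y_0\omega)$, $\phi(y_1\omega)$ are equal to $\sqrt{w(\omega)}$ multiplied by
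$$
g_0=\bar f(h_0,h_1),\quad
g_1=\sqrt{\frac{\alpha_{h_1}}{\beta_{h_1}}}\;\bar f(h_1,h_2),\quad
g_2=\sqrt{\frac{\alpha_{h+1}}{\gamma_h}}\;\bar f(h+1,h_2),
$$
respectively. Here we set $g_2=0$ if $h=k-1$. Since $\phi\ge0$, we may drop all other
elements of $F$ from the following sums:
\begin{align*}
\langle(y_0+y_0^{-1}+y_1+y_1^{-1})\phi,\phi\rangle
&=2\sum_{z\in F}\phi(z)\bigl(\phi(y_0z)+\phi(y_1z)\bigr)\\
&\ge2(N-1)^2\,\E\,g_0(g_1+g_2),\\
\|(1+y_0^{-1}+y_1^{-1})\phi\|^2
&=\sum_{z\in F}\bigl(\phi(z)+\phi(y_0z)+\phi(y_1z)\bigr)^2\\
&\ge(N-1)^2\,\E(g_0+g_1+g_2)^2 .
\end{align*}
We divide by $\|\phi\|^2$, let $N\to\infty$, and apply Lemma~\ref{copy}. This proves
(\ref{ray}) with $g_i$ in place of $f_i$.

Now let $k\to\infty$. If $j/k\to t\in(0,1)$, then the mean value theorem gives
$$
k\alpha_j\to rt^{r-1},\qquad k\beta_j\to st^{s-1},\qquad k\gamma_j\to(r+s)t^{r+s-1}.
$$
So under (\ref{couple}) we have $g_i\to f_i$ pointwise for $i=0,1,2$. The denominator
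$\E g_0^2$ tends to $\E f_0^2$ by bounded convergence. Fatou's lemma applies to both
numerators, and (\ref{ray}) follows.
\eop

\section{Main Results}
\label{mr}

\begin{thm}
\label{norms}
In the regular representation of Thompson's group $F$ one has
$$
\|x_0+x_0^{-1}+x_1+x_1^{-1}\|\ge\frac{55\sqrt5+\sqrt{15277}}{63}>3.914
$$
and
$$
\|1+x_0+x_1\|\ge\sqrt{5+\frac{8\sqrt2}3}>2.961 .
$$
In particular, the spectral radius of the simple random walk exceeds $0.9785$ and the
cogrowth constant $\mu$ exceeds $15.319$. Thus the predictions {\rm(\ref{pred1})} and
{\rm(\ref{pred2})} are false.
\end{thm}

\prf We start with the second inequality. Take $r=s=1$ and $f=1$ in Lemma~\ref{test}.
Then $f_0=f_1=1$ and $f_2=(2\theta)^{-1/2}$, where $\theta$ has density $2t$. So
$\E f_2=\frac{2\sqrt2}3$ and $\E f_2^2=1$. Hence $\E(2+f_2)^2=5+\frac{8\sqrt2}3$, as
required.

For the first inequality, take $r=5$ and $s=4$. Then
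$$
f_1=\frac{\sqrt5}2\,\eta^{1/2}f(\eta,\zeta),\qquad
f_2=\frac{\sqrt5}3\,\theta^{-2}f(\theta,\zeta).
$$
The moments we need are
$$
\E\xi^n=\frac5{5+n},\qquad\E\eta^n=\frac4{4+n},\qquad\E\theta^n=\frac9{9+n}.
$$
For $f=1$, Lemma~\ref{test} already gives the lower bound
$$
\lambda_0=2\left(\frac{\sqrt5}2\cdot\frac89+\frac{\sqrt5}3\cdot\frac97\right)
=\frac{110\sqrt5}{63}=3.904\ldots
$$

We improve it by lowering the weight of badly connected vertices. If the marked tree is
low and its right neighbour is tall, then both removing a caret and adding one lead to
forests of much smaller weight. Accordingly, we use the function
$$
\psi(x,y)=\frac1{\max(x,y)^2}+x^2+\frac23\,y^3-\frac{50}{21},
$$
which is smallest when $x$ is near $0$ and $y$ is near $1$. For $x,y\in(0,1]$ we have
\begin{align}
\E\max(x,\eta)^{-2}&=x^2+\int_x^14t\,dt=2-x^2,\label{c1}\\
\E\max(\xi,y)^{-2}&=y^3+\int_y^15t^2\,dt=\frac53-\frac23\,y^3.\label{c2}
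\end{align}
Since $\E\eta^3=\frac47$ and $\E\xi^2=\frac57$, it follows that
\begin{equation}\label{degen}
\E\psi(x,\eta)=0,\qquad\E\psi(\xi,y)=0\qquad\mbox{for all }x,y\in(0,1].
\end{equation}
So $\psi(\xi,\eta)$ is orthogonal to every square integrable function of $\xi$ alone or of
$\eta$ alone. Using this together with (\ref{c1}) and (\ref{c2}), we find
\begin{align*}
D:=\E\psi(\xi,\eta)^2&=\E\,\theta^{-2}\psi(\xi,\eta)\\
&=\E\theta^{-4}+\E\,\xi^2(2-\xi^2)
+\frac23\,\E\,\eta^3\Bigl(\frac53-\frac23\,\eta^3\Bigr)-\frac{50}{21}\,\E\theta^{-2}\\
&=\frac95+\frac{55}{63}+\frac{16}{35}-\frac{150}{49}=\frac{152}{2205}.
\end{align*}

Let $f=1+c\psi$, where $0<c<\frac12$. This function is positive because $\psi>-2$. By
(\ref{degen}), $\E f(x,\zeta)=1$ for every $x$. So the factors $f(\eta,\zeta)$ and
$f(\theta,\zeta)$ disappear when we integrate over $\zeta$ first. Using (\ref{degen})
again, we get
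$$
\E f_0^2=1+c^2D,\qquad
\E f_0f_1=\frac{\sqrt5}2\cdot\frac89,\qquad
\E f_0f_2=\frac{\sqrt5}3\Bigl(\frac97+cD\Bigr).
$$
Lemma~\ref{test} now gives
\begin{equation}\label{quot}
\|\Delta\|\ge\frac{\lambda_0+\frac{2\sqrt5}3\,cD}{1+c^2D}.
\end{equation}
Put $\kappa=\frac59D=\frac{152}{63^2}$, and let $\lambda$ be the positive root of
$\lambda^2=\lambda_0\lambda+\kappa$. Explicitly,
$$
\lambda=\frac{55\sqrt5+\sqrt{15125+152}}{63}=3.91403\ldots
$$
Choose $c=\frac{\sqrt5}{3\lambda}$, which is less than $\frac15$. The right-hand side of
(\ref{quot}) becomes
$$
\frac{\lambda_0+2\kappa/\lambda}{1+\kappa/\lambda^2}
=\frac{\lambda+\kappa/\lambda}{1+\kappa/\lambda^2}=\lambda .
$$
The remaining claims follow from $3.914/4=0.9785$ and $3.914^2>15.319$.
\eop

In the second application the deletion step is essential. The weights alone give the
critical ratio $2$, and the bad configurations make the inequality strict.

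\begin{thm}
\label{ore}
Let $S={\cal S}_{3,5}$ or $S={\cal S}_{2,5}$. There is a finite set $Y\subset M$ with
$|SY|<2|Y|$. For every field $K$ and all $a,b\in K[S]$, the equation $au=bv$ has a nonzero
solution in $K[M]$. That is, Problems ${\cal P}_{2,2}$ and ${\cal P}_{3,1}$ have positive
answers.
\end{thm}

\prf We construct a function satisfying the hypothesis of Lemma~\ref{level}. Take $r=s=1$,
and let $k$ be divisible by $4$. Then $P=Q$, the height is uniformly distributed on
$\{0,\ldots,k-1\}$, and $\gamma_h=(2h+1)/k^2$. For a tree $X=T\car T'$ of height less than
$k$, Lemma~\ref{trees}c) gives
\begin{equation}\label{join}
P(T)P(T')=\frac{2\hgt X-1}k\,P(X)\le\frac{2\hgt X}k\,P(X).
\end{equation}
For a forest with a window of a given width, let $w$ be the product of the values of $P$
on all its trees, inside and outside the window.

Fix $N\ge1$. Let $\Omega$ be the set of forests (\ref{window}) with a window of width $3$
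such that $2\le p,q\le N+1$, all trees have height less than $k$, and the maximal height
$H$ of the three trees in the window is at most $k-3$. For $\omega\in\Omega$ put
$$
\tau=\max\Bigl(1,\frac{2(H+2)}k\Bigr),\qquad\phi(\omega)=\frac{w(\omega)}{\tau^2},
$$
and let $\phi=0$ outside $\Omega$. Then $\sum\phi=N^2I_k$, where $I_k$ does not depend on
$N$. The maximum of three independent uniform variables on $(0,1)$ has density $3t^2$. So
by bounded convergence,
\begin{equation}\label{half}
\lim_{k\to\infty}I_k=\int_0^1\frac{3t^2\,dt}{\max(1,2t)^2}=\frac18+\frac38=\frac12 .
\end{equation}

Next we estimate $\phi^*$. Let $e=1$ if $S={\cal S}_{3,5}$, and $e=0$ if
$S={\cal S}_{2,5}$. Take $g\in S$ and $\omega\in\Omega$, and put $z=g\omega$. By the rules
of Section~\ref{wf}, $z$ is a forest with a window of width $e$. It is obtained by adding
$n\le2$ carets to the three trees in the window of $\omega$ and by moving trees out of the
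window. These three trees turn into $3-n$ consecutive trees of $z$, which we call the
{\em block}. If $e=1$, the block contains the marked tree. If $e=0$, the empty window lies
inside the block or at one of its ends.

Each tree of the block has height at most $H+2<k$. Hence $z$ belongs to the set $Z$ of
forests with a window of width $e$, with all trees of height less than $k$, and with
between $2$ and $N+4$ trees on each side of the window. We have $\sum_{z\in Z}w(z)=(N+3)^2$.
Let $X_1,\ldots,X_n$ be the trees formed by the new carets. They are subtrees of trees of
the block, so $2\hgt X_i/k\le\tau$. By (\ref{join}),
\begin{equation}\label{dom}
\phi(\omega)\le\frac{w(z)}{\tau^2}\prod_{i=1}^n\frac{2\hgt X_i}k
\le\tau^{n-2}\,w(z)\le w(z).
\end{equation}
Thus $\phi^*\le w$ on $Z$, and $\phi^*=0$ outside $Z$.

Now we describe the bad configurations. If $e=1$, call the marked tree of $z\in Z$
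{\em central}. If $e=0$, the central trees are the two trees adjacent to the window. In both
cases, the two trees next to the central ones, one on each side, are called
{\em flanking}. We say that $z$ is {\em bad\/} if its central trees have height less than
$k/4$ and both flanking trees have height at least $3k/4$. These are three or four
independent conditions, each of probability $\frac14$. So the bad forests carry at least
$\frac1{256}$ of the total weight of $Z$.

We claim that $\phi^*(z)\le\frac23w(z)$ for every bad $z$. Let $z=g\omega$ as above. The
block always contains a central tree, so there are two cases.

1) The block contains a flanking tree. Then it has at least two trees, so $n\le1$. Also
$H+2\ge3k/4$, so $\tau\ge\frac32$. By (\ref{dom}),
$\phi(\omega)\le w(z)/\tau\le\frac23w(z)$.

2) The block consists of central trees only. Then it has at most two trees, so $n\ge1$.
Each $X_i$ has height less than $k/4$. The first inequality in (\ref{dom}) gives
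$\phi(\omega)\le\frac12w(z)$.

This proves the claim. It follows that $\sum\phi^*\le(1-\frac1{768})(N+3)^2$, and therefore
$$
\frac{\sum\phi^*}{\sum\phi}\le\frac{767}{768}\cdot\frac{(N+3)^2}{N^2I_k}.
$$
By (\ref{half}), the right-hand side tends to $\frac{767}{384}<2$ as $k,N\to\infty$. So for
large $k$ and $N$ we can apply Lemma~\ref{level}, which gives both statements.
\eop

We have not determined the value of $\|\Delta\|$, which is now known to lie between $3.914$
and $4$. We do not expect the lower bound to be sharp, since our correcting factor sees the
heights of only two trees. The first negative case of ${\cal P}_{d,m}$ also remains unknown.
After Theorem~\ref{ore}, the smallest candidates are ${\cal P}_{2,3}$, ${\cal P}_{3,2}$ and
${\cal P}_{4,1}$.

\end{document}
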